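\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\z}{\zeta}
\newcommand{\ri}{{\rm i}}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\dg}{\mathfrak D}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\OL}{{\rm OL}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\newtheorem{cor}[thm]{\hspace{\parindent}Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Krein's trace formula beyond operator Lipschitz functions]
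{Krein's trace formula for unitary operators beyond operator Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Aleksandrov and Peller, Krein's trace formula for unitary
operators is valid for every operator Lipschitz function $f$. We weaken this
hypothesis to a condition that depends on the pair of operators: the divided
difference of $f$ has to be a trace class kernel with respect to a weight given
by the spectral shift. For the family of monotone pairs $(U,V)$ with a prescribed
spectral shift function the condition is also necessary, and the trace norm of
this kernel is the exact upper bound for the trace norm of $f(U)-f(V)$. We then
find the maximal class of functions in the trace formula for perturbations in an
arbitrary ideal contained in the trace class, both for unitary operators and for
contractions.
\end{abstract}

\maketitle

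\tableofcontents

\section{\bf Introduction}
\label{In}

The {\it spectral shift function} goes back to the work of I.M. Lifshits
\cite{Li} and M.G. Krein \cite{Kr1} on self-adjoint operators. Its unitary version
is due to Krein \cite{Kr2}: if $U$ and $V$ are unitary operators and $U-V$ lies in
the trace class $\bS_1$, then there is a real function $\bx\in L^1(\T)$, unique up
to an additive constant, such that
\begin{equation}
\label{K}
\trace\big(f(U)-f(V)\big)=\int_\T f'(\z)\bx(\z)\,d\z
\end{equation}
whenever the Fourier series of $f'$ converges absolutely.

Peller \cite{Pe2} extended \eqref{K} to the Besov class $B^1_{\infty,1}$. After
his solution \cite{Pe3} of the corresponding self-adjoint problem, Aleksandrov and
Peller \cite{AP3} proved that \eqref{K} holds for all pairs with $U-V\in\bS_1$ if
and only if $f$ belongs to the class $\OL(\T)$ of {\it operator Lipschitz
functions}. Malamud, Neidhardt and Peller \cite{MNP} obtained the same result for
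analytic functions of contractions. For relatively trace class perturbations of
self-adjoint operators the maximal classes were found in \cite{AP4} and \cite{Fr};
they too are described by operator Lipschitz conditions.

Operator Lipschitzness is forced here by the demand that a single function serve
all pairs. For smaller families of pairs, $f(U)-f(V)$ may lie in $\bS_1$ for much
rougher $f$. In the self-adjoint case Frank and Pushnitski \cite{FP} found
sufficient conditions for this under assumptions from scattering theory.
Sufficient conditions for perturbations of Schatten--von Neumann class $\bS_p$,
$p<1$, follow from \cite{R} and \cite{HSZ}; see also \cite{MS}. In the opposite
direction, finite rank perturbations already force $f$ to belong to $B^1_{1,1}$,
see \cite{AP1}. This leads to two questions.

\medskip

(a) {\it For which $f$ does \eqref{K} hold if the spectral shift function is
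prescribed?}

(b) {\it For which $f$ does \eqref{K} hold if $U-V$ ranges over a prescribed ideal
$\fJ\subset\bS_1$?}

\medskip

We answer both. Question (a) requires a sign condition, because adding the
orthogonal summand $(U_1\oplus V_1,V_1\oplus U_1)$ to a pair does not affect its
spectral shift. We call a pair {\it monotone} if $U=e^{\ri A}V$, where
$A\in\bS_1$ and $0\le A\le\pi I$. With the natural normalization, such a pair has
$\bx\ge0$, and every nonnegative function in $L^1(\T)$ arises in this way. For
$f\in C(\T)$ and a nonnegative $w\in L^1(\T)$, let $N_f(w)\in[0,\infty]$ be the
trace norm of the integral operator on $L^2(\T)$ with kernel
\begin{equation}
\label{ker}
w(\z)^{1/2}\,\frac{f(\z)-f(\tau)}{\z-\tau}\,w(\tau)^{1/2}.
\end{equation}
Our main result, proved in \S\,\ref{Ind} and \S\,\ref{Max}, is as follows.

\medskip

{\it A continuous function $f$ satisfies $f(U)-f(V)\in\bS_1$ and \eqref{K} for all
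monotone pairs with spectral shift function $\bx$ if and only if
$N_f(\bx)<\infty$. Moreover,
$$
\sup\|f(U)-f(V)\|_{\bS_1}=N_f(\bx),
$$
where the supremum is taken over these pairs.}

\medskip

No smoothness of $f$ is assumed: the approximate derivative $f'$ automatically
exists almost everywhere on $\{\bx>0\}$. An arbitrary pair splits into two monotone
ones, with $\bx=\bx_+-\bx_-$, and so \eqref{K} holds as soon as $N_f(\bx_+)$ and
$N_f(\bx_-)$ are finite. This contains the theorem of \cite{AP3}, and for every
pair it covers functions that are not even Lipschitz, see Corollary \ref{rot}.

Question (b) is answered in \S\,\ref{Id}. Let $\Omega_f(\delta)$ be the supremum of
$N_f(w)$ over all $w$ with $0\le w\le1$ and $\|w\|_{L^1}\le\delta$. Then {\it
formula \eqref{K} holds for all pairs with $U-V\in\fJ$ if and only if
$\sum_n\Omega_f(s_n(T))<\infty$ for every $T\in\fJ$}, where $s_n(T)$, $n\ge0$, are
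the singular values of $T$. No assumption on the ideal $\fJ\subset\bS_1$ is needed.

In \S\,\ref{Sec} we restate these criteria in terms of the function
\begin{equation}
\label{G}
(\cG f)(\z)\df\int_0^\pi
\big|f(\z e^{\ri t})-2f(\z)+f(\z e^{-\ri t})\big|\,\frac{dt}{t^2}.
\end{equation}
For instance, for $\fJ=\bS_p$, $0<p<1$, the maximal class is given by the condition
$\cG f\in L^{1/(1-p),\infty}$. This restatement is obtained only for weights of
Muckenhoupt class $A_1$ and for ideals stable under arithmetic means at infinity;
an example shows that it fails for $\bS_1$. In \S\,\ref{Con} we show that the answer
to (b) remains the same for contractions, which extends the theorem of \cite{MNP}.

As in \cite{Pe3} and \cite{AP3}, we use the idea of Birman and Solomyak \cite{BS1}
of averaging spectral measures along a path $V_t$ from $V$ to $U$. The difference
is that the divided difference of $f$ is no longer a Schur multiplier, and we cannot
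differentiate $f(V_t)$ at a given $t$. We work instead with a factorization of
$f(V_t)-f(V_s)$ that is valid for almost all $(t,s)$.

\section{\bf Divided differences on weighted spaces. Monotone pairs}
\label{Pre}

All Hilbert spaces are separable, and $x\otimes y$ is the operator
$(\,\cdot\,,y)x$. We denote by $m$ arc length on $\T$, write $|E|=m(E)$, and take
the spaces $L^p(\T)$ with respect to $m$. Thus $d\z=\ri\z\,dm(\z)$. A {\it weight} is
a nonnegative function in $L^1(\T)$. The letter $C$ stands for absolute constants.

For $f\in C(\T)$ put $(\dg f)(\z,\tau)=(f(\z)-f(\tau))/(\z-\tau)$, $\z\ne\tau$. We
set $N_f(w)=\infty$ if \eqref{ker} is not the kernel of a trace class operator. By
a {\it $w$-factorization} of $\dg f$ we mean a pair of Borel maps $a=\{a_k\}$ and
$b=\{b_k\}$ from $\T$ to $\ell^2$ such that
\begin{equation}
\label{fac}
(\dg f)(\z,\tau)=a(\z)\cdot b(\tau)\df\sum_ka_k(\z)b_k(\tau)
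\quad\mbox{a.e. on }\{w>0\}\times\{w>0\}.
\end{equation}
The Schmidt expansion shows that
\begin{equation}
\label{min}
N_f(w)=\inf\frac12\int_\T\big(\|a\|^2+\|b\|^2\big)w\,dm,
\end{equation}
where the infimum is over all $w$-factorizations. If it is finite, it is attained,
and we call a minimizing factorization {\it optimal}.

Recall that the {\it approximate derivative} of $f$ at $\z$ is the limit of
$(\dg f)(\z,\tau)$ as $\tau\to\z$ along a set of density one at $\z$. It equals the
usual derivative when the latter exists, and we denote it by $f'(\z)$ as well.

\begin{lem}
\label{el}
{\em(i)} $N_f(cw)=cN_f(w)$ for $c>0$, and $N_f(v)\le N_f(w)$ for $v\le w$. If
$w_n\uparrow w$, then $N_f(w_n)\uparrow N_f(w)$.

{\em(ii)} If \eqref{fac} holds, then $f'$ exists and equals $a\cdot b$ almost
everywhere on $\{w>0\}$. In particular, $\int_\T|f'|w\,dm\le N_f(w)$ whenever
$N_f(w)<\infty$.
\end{lem}

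\Pf The first two assertions of (i) are clear from \eqref{min}. If
$\sup_nN_f(w_n)<\infty$, then by monotone convergence the kernels \eqref{ker} for
$w_n$ tend in $L^2(\T^2)$ to the kernel for $w$. The third assertion follows, since
the trace norm is lower semicontinuous on $\bS_2$.

Almost every point $\z$ of $\{w>0\}$ is a density point of this set, is a point of
approximate continuity of $b$ (by Lusin's theorem), and satisfies \eqref{fac} for
almost all $\tau\in\{w>0\}$. At such a point $f'(\z)=a(\z)\cdot b(\z)$. \bl

We mention two known cases. If $f\in\OL(\T)$, then \eqref{fac} holds on the whole
torus with bounded $a$ and $b$, see \cite{AP2} or \cite{AP3}, \S\,2. Hence
$N_f(w)\le\const\|w\|_{L^1}$ for all $w$. Next, Peller's description of trace class
Hankel operators \cite{Pe1} says that $N_f(1)<\infty$ if and only if
$f\in B^1_{1,1}$.

Now let $U$ and $V$ be unitary operators with $U-V\in\bS_1$. We write
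$U=e^{\ri A}V$, where $A$ is self-adjoint with spectrum in $(-\pi,\pi]$. Then
\begin{equation}
\label{sn}
s_n(U-V)\le s_n(A)\le\frac\pi2s_n(U-V).
\end{equation}
Let $E_t$ be the spectral measure of $V_t\df e^{\ri tA}V$, and let
$\nu_t(\Delta)\df\trace(AE_t(\Delta))$. The map $t\mapsto\varphi(V_t)$ is norm
continuous for continuous $\varphi$, and so it is weakly measurable for bounded
Borel $\varphi$. If $f$ is a trigonometric polynomial, the derivative of
$\trace(f(V_t)-f(V))$ equals $\ri\int\z f'(\z)\,d\nu_t(\z)$. Comparing this with
Krein's theorem, we see that the additive constant in $\bx$ can be chosen so that
\begin{equation}
\label{BS}
\int_0^1\nu_t(\Delta)\,dt=\int_\Delta\bx\,dm
\end{equation}
for all Borel sets $\Delta$. This is the Birman--Solomyak formula, cf. \cite{BS1}
and \cite{AP3}, \S\,4. {\it From now on $\bx$ is normalized by \eqref{BS}}, that is,
by the condition $\int\bx\,dm=\trace A$. For a monotone pair we have $\bx\ge0$.

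In general, let $A=A_+-A_-$ be the decomposition of $A$ into its positive and
negative parts, and put $W=e^{-\ri A_-}V$. The pairs $(U,W)$ and $(V,W)$ are
monotone. We denote their spectral shift functions by $\bx_+$ and $\bx_-$. Then
$\bx=\bx_+-\bx_-$.

We shall also use the algebraic identity
\begin{equation}
\label{alg}
U\big(f(U)-f(V)\big)-\big(f(U)-f(V)\big)V=f(U)(U-V)-(U-V)f(V),
\end{equation}
and one fact about double operator integrals (see \cite{BS2}): for spectral
measures $E$ and $F$ on $\T$, the projections $K\mapsto E(\Delta)KF(\Delta')$ on the
Hilbert space $\bS_2$ extend from rectangles $\Delta\times\Delta'$ to a spectral
measure on $\T^2$.

\section{\bf The trace formula for an individual pair}
\label{Ind}

\begin{thm}
\label{main}
Let $(U,V)$ be a monotone pair with spectral shift function $\bx$, and let
$f\in C(\T)$. If $N_f(\bx)<\infty$, then $f(U)-f(V)\in\bS_1$,
$$
\|f(U)-f(V)\|_{\bS_1}\le N_f(\bx),
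$$
the function $f'\bx$ is integrable, and trace formula \eqref{K} holds.
\end{thm}

\Pf Fix an optimal $\bx$-factorization $a,b$. By \eqref{BS}, both maps are square
integrable with respect to $\nu_t$ for almost all $t\in[0,1]$. For such $t$ the
operators
$$
X_k(t)\df a_k(V_t)A^{1/2},\qquad Y_k(t)\df\big(\bar b_k(V_t)A^{1/2}\big)^*
$$
are everywhere defined and belong to $\bS_2$, with squared norms
$\int|a_k|^2d\nu_t$ and $\int|b_k|^2d\nu_t$. They depend measurably on $t$, as one
sees by truncating $a_k$ and $b_k$. Thus $X=\{X_k\}$ and $Y=\{Y_k\}$ belong to
$L^2\big([0,1],\ell^2(\bS_2)\big)$, and in this space
\begin{equation}
\label{XY}
\|X\|^2+\|Y\|^2=2N_f(\bx).
\end{equation}
Put $G_h=\ri\int_0^1e^{\ri huA}du$. Then $\|G_h\|\le1$, $G_h\to\ri I$ in norm as
$h\to0$, and
$$
V_t-V_s=(t-s)A^{1/2}G_{t-s}A^{1/2}V_s.
$$
We claim that for almost all $(t,s)\in[0,1]^2$,
\begin{equation}
\label{ts}
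f(V_t)-f(V_s)=(t-s)\sum_kX_k(t)G_{t-s}Y_k(s)V_s.
\end{equation}

By \eqref{BS} and Fubini's theorem, for almost all $(t,s)$ the sequences $X(t)$ and
$Y(s)$ lie in $\ell^2(\bS_2)$ and
\begin{equation}
\label{ae}
f(\z)-f(\tau)=(\z-\tau)\,a(\z)\cdot b(\tau)\qquad(\nu_t\times\nu_s)\mbox{-a.e.}
\end{equation}
Fix such $t$ and $s$. Let $R\in\bS_1$ be the right-hand side of \eqref{ts}, and put
$K=V_t-V_s$ and $D=f(V_t)-f(V_s)-R$. Let $\cE$ be the spectral measure on $\bS_2$
generated by $E_t$ and $E_s$. Since
$$
\|E_t(\Delta)KE_s(\Delta')\|^2_{\bS_2}
\le\|E_t(\Delta)A^{1/2}\|^2_{\bS_2}\|A^{1/2}E_s(\Delta')\|^2_{\bS_2}
=\nu_t(\Delta)\nu_s(\Delta'),
$$
the measure $\|\cE(\cdot)K\|^2_{\bS_2}$ is dominated by $\nu_t\times\nu_s$. Let
$\chi_n$ be the indicator of the set $\Delta_n=\{\|a\|+\|b\|\le n\}$. By bounded
convergence,
\begin{equation}
\label{cut}
\begin{split}
E_t(\Delta_n)RE_s(\Delta_n)&=\sum_k(\chi_na_k)(V_t)\,K\,(\chi_nb_k)(V_s)\\
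&=\Big(\int_{\Delta_n\times\Delta_n}a(\z)\cdot b(\tau)\,d\cE\Big)K.
\end{split}
\end{equation}
Together with \eqref{alg} this shows that $E_t(\Delta_n)(V_tD-DV_s)E_s(\Delta_n)$
equals
$$
\Big(\int_{\Delta_n\times\Delta_n}
\big(f(\z)-f(\tau)-(\z-\tau)\,a(\z)\cdot b(\tau)\big)\,d\cE\Big)K,
$$
which is zero by \eqref{ae}. Since $\Delta_n\uparrow\T$, we get $V_tD=DV_s$.

The operator $D$ is compact, because $f$ is a uniform limit of trigonometric
polynomials, and $D^*D$ commutes with $V_s$. Suppose that $D\ne0$. Then $V_s$ has an
eigenvector $x$, $V_sx=\lambda x$, such that $y\df Dx\ne0$. We have $V_ty=\lambda y$.
Hence $\big((f(V_t)-f(V_s))x,y\big)=0$ and $(Kx,y)=0$. By \eqref{cut}, also
$(Rx,y)=a(\lambda)\cdot b(\lambda)\,(Kx,y)=0$. Thus $\|y\|^2=(Dx,y)=0$. This
contradiction proves \eqref{ts}.

It follows that for almost every $h\in(0,1)$,
$$
\frac1h\int_{1-h}^1f(V_s)\,ds-\frac1h\int_0^hf(V_s)\,ds
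=\int_0^{1-h}\sum_kX_k(s+h)G_hY_k(s)V_s\,ds.
$$
Let $h\to0$ through such values. The left-hand side tends to $f(U)-f(V)$ in the
operator norm. The right-hand side converges in $\bS_1$, by the continuity of
translations in $L^2\big(\R,\ell^2(\bS_2)\big)$. We obtain
$$
f(U)-f(V)=\ri\int_0^1\sum_kX_k(s)Y_k(s)V_s\,ds.
$$
By \eqref{XY}, the trace norm of this operator is at most $N_f(\bx)$. Finally,
$\trace\big(Y_k(s)V_sX_k(s)\big)=\int\z a_k(\z)b_k(\z)\,d\nu_s(\z)$. So by \eqref{BS}
and Lemma \ref{el}\,(ii),
$$
\trace\big(f(U)-f(V)\big)=\ri\int_\T\z\,a(\z)\cdot b(\z)\,\bx(\z)\,dm(\z)
=\int_\T f'(\z)\bx(\z)\,d\z,
$$
and the integrals converge absolutely. \bl

Applying the theorem to the pairs $(U,W)$ and $(V,W)$ of \S\,\ref{Pre}, we get the
following extension of Theorem 4.1 of \cite{AP3}.

\begin{cor}
\label{gen}
Let $U$ and $V$ be unitary operators with $U-V\in\bS_1$, and let $f\in C(\T)$. If
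$N_f(\bx_+)$ and $N_f(\bx_-)$ are finite, then
$\|f(U)-f(V)\|_{\bS_1}\le N_f(\bx_+)+N_f(\bx_-)$ and \eqref{K} holds.
\end{cor}

The next corollary shows that the extension is proper for every pair, since
$B^1_{1,1}$ contains, for example, the functions $|1-\z|^\gamma$ for all $\gamma>0$.

\begin{cor}
\label{rot}
Let $U$ and $V$ be unitary operators with $U-V\in\bS_1$, and let $f\in B^1_{1,1}$.
Then for almost all $\eta\in\T$ the function $f_\eta(\z)\df f(\eta\z)$ satisfies
$f_\eta(U)-f_\eta(V)\in\bS_1$ and \eqref{K}.
\end{cor}

\Pf Take an optimal factorization for the weight $1$, and let
$g=\frac12(\|a\|^2+\|b\|^2)\in L^1$. By \eqref{min},
$N_{f_\eta}(\bx_\pm)\le\int g(\eta\z)\bx_\pm(\z)\,dm(\z)$. The right-hand side is an
integrable function of $\eta$. \bl

\section{\bf The maximal class for a given spectral shift function}
\label{Max}

In this section we show that neither the hypothesis nor the estimate in Theorem
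\ref{main} can be improved, whatever $\bx$ and $f$ are.

\begin{thm}
\label{sharp}
Let $\bx$ be a weight and let $f\in C(\T)$. There exist monotone pairs $(U,V)$ with
spectral shift function $\bx$, and the supremum of $\|f(U)-f(V)\|_{\bS_1}$ over
these pairs equals $N_f(\bx)$. If $N_f(\bx)=\infty$, then $f(U)-f(V)\notin\bS_1$ for
at least one of them.
\end{thm}

The proof rests on a lower estimate for rank one perturbations.

\begin{lem}
\label{one}
{\em(i)} Let $(U,V)$ be a monotone pair with $\operatorname{rank}(U-V)=1$. Then
$0\le\bx\le1$, and for every $f\in C(\T)$,
$$
\|f(U)-f(V)\|_{\bS_1}\ge N_f\big(\pi^{-1}\sin\pi\bx\big).
$$

{\em(ii)} Every nonzero weight $w\le\frac12$ is the spectral shift function of such
a pair.
\end{lem}

\Pf (i) We have $U=e^{\ri\alpha P}V$, where $P=e\otimes e$, $\|e\|=1$ and
$0<\alpha\le\pi$. The smallest reducing subspace containing $e$ is the same for $U$
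and $V$, and $U=V$ on its orthogonal complement. So we may assume that this subspace
is the whole space.

We first recall the classical formulae for rank one perturbations, cf. \cite{Cl}
and \cite{A}. Let $\sigma_t$ be the spectral measure of the vector $e$ for
$e^{\ri tP}V$, and let $F_t(z)=\int\frac{\z+z}{\z-z}\,d\sigma_t(\z)$, $|z|<1$. Write
$F_0=(1+\beta)/(1-\beta)$. For $g_t=(F_t+1)/2$ the resolvent identity gives
$g_t=g_0+(e^{-\ri t}-1)(g_0-1)g_t$, and so
$$
F_t=\frac{1+e^{-\ri t}\beta}{1-e^{-\ri t}\beta}.
$$
In particular, $\int_0^{2\pi}F_t\,dt=2\pi$, that is, $\int_0^{2\pi}\sigma_t\,dt=m$.
Since $\bx m=\int_0^\alpha\sigma_t\,dt$ by \eqref{BS}, we get $\bx\le1$. Moreover,
\begin{equation}
\label{H}
H(z)\df\exp\Big(\frac\ri2\int_\T\frac{\z+z}{\z-z}\,\bx(\z)\,dm(\z)\Big)
=e^{\ri\alpha/2}\,\frac{1-e^{-\ri\alpha}\beta(z)}{1-\beta(z)}.
\end{equation}
With $\kappa=\sin(\alpha/2)$ this can be written as
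$$
H=\cos(\alpha/2)+\ri\kappa F_0,\qquad H^{-1}=\cos(\alpha/2)-\ri\kappa F_\alpha.
$$
The boundary values of $H$ are $\rho e^{\ri\pi\bx}$, where $0<\rho<\infty$ almost
everywhere. Put $v=\pi^{-1}\sin\pi\bx$. By Fatou's theorem, the absolutely
continuous parts of $\sigma_0$ and $\sigma_\alpha$ have densities $\rho v/(2\kappa)$
and $v/(2\kappa\rho)$.

Suppose that $f(U)-f(V)\in\bS_1$. Using the spectral representations of $V$ and $U$
in which $e$ becomes the function $1$, we regard $U-V$ and $f(U)-f(V)$ as integral
operators from $L^2(\sigma_0)$ to $L^2(\sigma_\alpha)$. The first has kernel
$(e^{\ri\alpha}-1)\tau$. By \eqref{alg}, the kernel of the second equals
$(e^{\ri\alpha}-1)\tau(\dg f)(\z,\tau)$ off the diagonal. We compress it to the
absolutely continuous parts, pass to $L^2(\T)$, and discard unimodular factors. As
$|e^{\ri\alpha}-1|=2\kappa$, we obtain the kernel
$$
e^{r(\tau)-r(\z)}k(\z,\tau),\quad\mbox{where}\quad r=\tfrac12\log\rho,\quad
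k(\z,\tau)=v(\z)^{1/2}(\dg f)(\z,\tau)v(\tau)^{1/2}.
$$
Its trace norm is at most $\|f(U)-f(V)\|_{\bS_1}$.

We remove the exponential factor by the usual argument for the
Corach--Porta--Recht inequality \cite{CPR}. The kernel $k$ is symmetric and
transposition preserves the trace norm. Hence the same bound holds for
$\cosh(r(\z)-r(\tau))k(\z,\tau)$. Since
$$
\frac1{\cosh x}=\int_\R\frac{e^{\ri tx}\,dt}{2\cosh(\pi t/2)},
$$
the operator with kernel $k$ is an average of unitary conjugates of the last
operator. Therefore $N_f(v)\le\|f(U)-f(V)\|_{\bS_1}$.

(ii) Put $\alpha=\int w\,dm\in(0,\pi]$, and define $H$ by the first equality in
\eqref{H} with $w$ in place of $\bx$. Then $\operatorname{Im}H>0$ and
$H(0)=e^{\ri\alpha/2}$. So $F_0\df(H-\cos(\alpha/2))/(\ri\sin(\alpha/2))$ is the
Herglotz integral of a probability measure $\sigma_0$. Let $V$ be multiplication by
$\z$ on $L^2(\sigma_0)$, let $e=1$, and let $U=e^{\ri\alpha P}V$. By the computation
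above, the function \eqref{H} of this pair is the given $H$. Hence $\bx=w$. \bl

In particular, if $\|\bx\|_{L^\infty}<1$, then for each single monotone pair with
rank one difference, $f(U)-f(V)\in\bS_1$ if and only if $N_f(\bx)<\infty$.

\medskip

{\bf Proof of Theorem \ref{sharp}.} Consider countably many monotone pairs whose
spectral shift functions have an integrable sum. By \eqref{BS}, their orthogonal sum
is a monotone pair, and this sum is its spectral shift function. Every weight is a
sum of weights bounded by $\frac12$, so existence follows from Lemma
\ref{one}\,(ii).

Denote the supremum by $S(\bx)$. By Theorem \ref{main}, $S(\bx)\le N_f(\bx)$.
Orthogonal sums show that $S(v+w)\ge S(v)+S(w)$. Let $w=\min(\bx,j)$ and $n\ge2j$.
Then by Lemma \ref{one},
$$
S(\bx)\ge nS(w/n)\ge N_f\Big(\frac n\pi\sin\frac{\pi w}n\Big).
$$
Letting first $n$ and then $j$ tend to infinity, we get $S(\bx)\ge N_f(\bx)$ from
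Lemma \ref{el}\,(i).

If $N_f(\bx)=\infty$, then $S(2^{-j}\bx)=\infty$ for all $j\ge1$. For each $j$ choose
a monotone pair with spectral shift function $2^{-j}\bx$ and
$\|f(U_j)-f(V_j)\|_{\bS_1}\ge1$, and take the orthogonal sum. \bl

\section{\bf Perturbations in an arbitrary ideal}
\label{Id}

Let $\cW_\delta$ be the set of weights $w$ such that $w\le1$ and
$\int w\,dm\le\delta$, so that $\Omega_f(\delta)=\sup\{N_f(w):w\in\cW_\delta\}$. The
function $\Omega_f$ is nondecreasing,
$\Omega_f(c\delta)\le c\,\Omega_f(\delta)$ for $c\ge1$, and
$\Omega_f(\delta)=N_f(1)$ for $\delta\ge2\pi$.

If $\Omega_f$ is finite at some $\delta>0$, then $N_f(1)<\infty$. In this case
$f'\in L^1$, and Theorem \ref{main} for operators on a one-dimensional space shows
that $f$ is absolutely continuous. So in this section $f'$ is the usual derivative,
and the additive constant in $\bx$ plays no role.

\begin{thm}
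\label{sv}
Let $f\in C(\T)$ and let $\{\delta_n\}_{n\ge0}$ be a summable nonincreasing sequence
of nonnegative numbers. Consider all pairs of unitary operators such that
$s_n(U-V)\le\delta_n$ for all $n$. Then
$$
\frac1\pi\sum_{n\ge0}\Omega_f(\delta_n)\le\sup\|f(U)-f(V)\|_{\bS_1}
\le\frac\pi2\sum_{n\ge0}\Omega_f(\delta_n).
$$
If the sum is finite, then $f'\bx\in L^1$ and \eqref{K} holds for all these pairs.
If it is infinite, then $f(U)-f(V)\notin\bS_1$ for at least one of them.
\end{thm}

\Pf Suppose that the sum is finite. Following Krein, we split the perturbation into
rank one steps (in \cite{HS} this is used to estimate $\bx$ in terms of singular
values). Let $U=e^{\ri A}V$ and $A=\sum\alpha_nP_n$, where the $P_n$ are mutually
orthogonal rank one projections and $|\alpha_n|=s_n(A)$. Put
$W_n=\exp\big(\ri\sum_{k<n}\alpha_kP_k\big)V$. Then $W_0=V$ and $f(W_n)\to f(U)$ in
norm. One of the pairs $(W_{n+1},W_n)$ and $(W_n,W_{n+1})$ is monotone, and by Lemma
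\ref{one} its spectral shift function $\bx_n$ lies in $\cW_{|\alpha_n|}$. By Theorem
\ref{main} and \eqref{sn},
$$
\|f(W_{n+1})-f(W_n)\|_{\bS_1}\le N_f(\bx_n)\le\frac\pi2\Omega_f(\delta_n).
$$
This gives the upper estimate. Since also $\int|f'|\bx_n\,dm\le N_f(\bx_n)$, we can
sum the trace formulae for the steps. We obtain \eqref{K} with the function
$\sum_n(\sign\alpha_n)\bx_n$. This function equals $\bx$, because the argument
applies to all trigonometric polynomials and its integral is $\trace A$.

For the lower estimate take any $w_n\in\cW_{\delta_n}$. Let $(U_n,V_n)$ be the pair
given by Lemma \ref{one}\,(ii) for the weight $w_n/2$, with $U_n=V_n$ if $w_n=0$.
Then $U_n-V_n$ has rank at most one and norm at most $\delta_n$. So the orthogonal
sum $(U,V)$ of these pairs satisfies $s_n(U-V)\le\delta_n$. As
$\sin(\pi w_n/2)\ge w_n$, we have
$\|f(U)-f(V)\|_{\bS_1}\ge\pi^{-1}\sum_nN_f(w_n)$. It remains to choose the $w_n$
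almost extremal. If $N_f(1)=\infty$ and $\delta_0>0$, it suffices to take for $w_0$
a positive constant. \bl

By an {\it ideal} we mean a nonzero two-sided ideal of the algebra of bounded
operators on an infinite-dimensional Hilbert space; no norm is assumed. If $T\in\fJ$
and $s_n(K)\le s_n(T)$ for all $n$, then $K\in\fJ$. Thus Theorem \ref{sv} immediately
gives the answer to question (b).

\begin{thm}
\label{ideal}
Let $\fJ\subset\bS_1$ be an ideal and let $f\in C(\T)$. The following are
equivalent:

{\em(i)} $f(U)-f(V)\in\bS_1$ for all unitary $U$ and $V$ with $U-V\in\fJ$;

{\em(ii)} $f$ is absolutely continuous, and for all such pairs
$f(U)-f(V)\in\bS_1$, $f'\bx\in L^1$, and \eqref{K} holds;

{\em(iii)} $\sum_n\Omega_f(s_n(T))<\infty$ for every $T\in\fJ$.
\end{thm}

We call such functions {\it $\fJ$-admissible}. For the smallest ideal, that of finite
rank operators, they form the class $B^1_{1,1}$. For the largest one, $\bS_1$, they
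form the class $\OL(\T)$, by \cite{AP3}.

\begin{cor}
\label{Sp}
Let $0<p\le1$. Then $f$ is $\bS_p$-admissible if and only if
$\Omega_f(\delta)\le\const\delta^p$ for all $\delta>0$.
\end{cor}

\Pf Sufficiency is clear. Let $f$ be admissible, so that $\Omega_f$ is bounded. If
the inequality fails, there are $\delta_k>0$ with $\delta_k^p\le2^{-k}$ and
$\Omega_f(\delta_k)\ge2^k\delta_k^p$. The diagonal operator in which each $\delta_k$
is repeated $\lceil2^{-k}\delta_k^{-p}\rceil$ times lies in $\bS_p$ and violates
(iii). \bl

\section{\bf A description in terms of second differences}
\label{Sec}

In this section we identify functions on $\T$ with $2\pi$-periodic functions. For
$y>0$ let
$$
p_y(t)=\frac1{2\pi}\sum_{n\in\mathbb Z}e^{-|n|y+\ri nt}
=\sum_{k\in\mathbb Z}q_y(t+2\pi k),\qquad q_y(x)=\frac y{\pi(x^2+y^2)}.
$$
For a scalar or vector function $\varphi$ on $\T$, we denote by
$\varphi(\theta,y)=(p_y*\varphi)(\theta)$ its Poisson integral. Consider the measure
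$d\mu_f=|\partial_\theta^2f(\theta,y)|\,d\theta\,dy$ on $\T\times(0,\infty)$. For an
arc $I$, possibly $I=\T$, put $Q(I)=I\times(0,|I|\,]$. With $\cG f$ as in \eqref{G},
define
$$
\Gamma_f(\delta)\df\sup_{|E|\le\delta}\int_E\cG f\,dm,\qquad
\Phi_f(\delta)\df\sup\sum_j\mu_f(Q(I_j)),
$$
where the second supremum is over families of disjoint arcs with
$\sum_j|I_j|\le\delta$.

\begin{thm}
\label{two}
Let $f\in C(\T)$, and let $\Lambda$ be either of the functions $\Omega_f$ and
$\Gamma_f$. Then
$$
C^{-1}\Phi_f(\delta)\le\Lambda(\delta)\le C\int_0^1\Phi_f(\delta/t)\,dt,
\qquad\delta>0.
$$
\end{thm}

We need two lemmas. They adapt familiar arguments from the theory of trace class
Hankel operators, cf. \cite{CR} and \cite{Pe1}.

\begin{lem}
\label{up}
We have $\int_0^\infty|\partial_\theta^2f(\theta,y)|\,dy\le C(\cG f)(\theta)$. If
$\Phi_f(2\pi)<\infty$, then the total mass of $\mu_f$ is at most $C\Phi_f(2\pi)$,
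and for every weight $w$,
$$
N_f(w)+\int_\T w\,\cG f\,dm\le C\int w(\theta,y)\,d\mu_f(\theta,y).
$$
\end{lem}

\Pf Write $\Delta_t^2f(\theta)=f(\theta+t)-2f(\theta)+f(\theta-t)$. The function
$p_y''$ is even and has mean zero, so
$\partial_\theta^2f(\theta,y)=\int_0^\pi p_y''(t)\Delta_t^2f(\theta)\,dt$. From
$|q_y''(x)|\le Cy(x^2+y^2)^{-2}$ we get $\int_0^\infty|p_y''(t)|\,dy\le Ct^{-2}$ for
$0<t\le\pi$. This proves the first assertion.

For $y\ge2\pi$ and $0<u<\pi$ we have
$\partial_\theta^2f(\cdot,y)=(p_{y-u}-\frac1{2\pi})*\partial_\theta^2f(\cdot,u)$.
Averaging over $u$ gives $|\partial_\theta^2f(\theta,y)|\le Ce^{-y}\Phi_f(2\pi)$.
This bounds the mass of $\mu_f$. Since $\|yp_y\|_{L^\infty}\le C(1+y)$, it also shows
that the integral in the formula
\begin{equation}
\label{rep}
f=\hat f(0)-4\int_0^\infty\!\!\int_0^{2\pi}
y\,p_y(\,\cdot-\theta)\,\partial_\theta^2f(\theta,y)\,d\theta\,dy
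\end{equation}
converges absolutely in $C(\T)$. The formula itself is verified by comparing Fourier
coefficients.

Let $\varphi=p_y(\,\cdot-\theta)$ and $z=e^{-y+\ri\theta}$. Then
$2\pi\varphi(\z)=(1-\bar z\z)^{-1}+z(\z-z)^{-1}$, whence
$$
2\pi(\dg\varphi)(\z,\tau)=\frac{\bar z}{(1-\bar z\z)(1-\bar z\tau)}
-\frac z{(\z-z)(\tau-z)}.
$$
Consequently,
$$
N_\varphi(w)\le\frac{|z|}\pi\int_\T\frac{w(\z)\,dm(\z)}{|\z-z|^2}
=\frac{w(\theta,y)}{\sinh y}\le\frac{w(\theta,y)}y.
$$
Next, $\int_0^\infty|\Delta_t^2q_1(x)|\,t^{-2}dt\le Cq_1(x)$. Indeed, for
$t\le(1+|x|)/2$ one uses the bound for $q_1''$, and for the remaining $t$ one
estimates the three terms separately. Rescaling and periodizing, we get
$y\,\cG p_y\le Cp_y$. Hence $\int w\,\cG\varphi\,dm\le Cw(\theta,y)/y$. It remains to
insert these two estimates in \eqref{rep}. \bl

\begin{lem}
\label{low}
Suppose that $\dg f=a\cdot b$ almost everywhere on $\T^2$, where
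$a,b\in L^2(\T,\ell^2)$. Put $\psi(\z)=\z a(\z)\oplus b(\z)$. Then
$$
|\partial_\theta^2f(\theta,y)|\le Ce^{-y}\|\psi\|_{L^2}^2
+C\int_y^\infty\|\nabla\psi(\theta,u)\|^2\,du.
$$
\end{lem}

\Pf Put $d(\z)=\z a(\z)$. The map $f\mapsto\z(\dg f)(\z,\tau)$ commutes with
rotations. So the homogeneous component of degree $n$ of $d(\z)\cdot b(\tau)$ is
$\hat f(n)\z(\z^n-\tau^n)/(\z-\tau)$. Therefore
$$
\hat d(j)\cdot\hat b(l)=\hat f(j+l)\quad(j\ge1,\ l\ge0),\qquad
\hat d(j)\cdot\hat b(l)=-\hat f(j+l)\quad(j\le0,\ l\le-1).
$$
In particular, $|\hat f(n)|\le C\|\psi\|^2_{L^2}$ for $n\ne0$, which settles the case
$y\ge2\pi$.

Let $\partial_\pm=-\frac12(\partial_y\pm\ri\partial_\theta)$. Applied to a Poisson
integral, $\partial_\pm$ multiplies the $n$th harmonic by $|n|$ if $\pm n>0$ and
annihilates it otherwise. Since $\sum_{j=1}^{n-1}j(n-j)=(n^3-n)/6$, we have
$$
h(\theta,y)\df\sum_n\big(|n|^3-|n|\big)\hat f(n)e^{-|n|y+\ri n\theta}
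=6\big(\partial_+d\cdot\partial_+b-\partial_-d\cdot\partial_-b\big)(\theta,y).
$$
Thus $|h|\le C\|\nabla\psi\|^2$. Also $|h(\theta,u)|\le Ce^{-2u}\|\psi\|^2_{L^2}$ for
$u\ge2\pi$. Finally, $\int_0^\infty e^{-nu}\cosh u\,du=n/(n^2-1)$ for $n\ge2$, and so
$$
-\partial_\theta^2f(\theta,y)
=e^{-y}\big(\hat f(1)e^{\ri\theta}+\hat f(-1)e^{-\ri\theta}\big)
+\int_y^\infty h(\theta,u)\cosh(u-y)\,du.
$$
For $y<2\pi$ the result follows on splitting the integral at $u=2\pi$. \bl

{\bf Proof of Theorem \ref{two}.} All three functions are constant for
$\delta\ge2\pi$, so we assume that $\delta\le2\pi$.

We begin with the upper estimates. We may suppose that $\Phi_f(2\pi)<\infty$. Let
$w\in\cW_\delta$ and $0<t<1$. By Harnack's inequality, there is an absolute constant
$c>0$ such that $w(\theta',y)\ge cw(\theta,y)$ for $|\theta'-\theta|\le y$. The set
$O_t=\{\theta:\sup_yw(\theta,y)>ct\}$ is open, and $|O_t|\le C\delta/t$ by the maximal
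theorem. If $y\le2\pi$ and $w(\theta,y)>t$, then $\theta$ lies in a component $I$ of
$O_t$ of length at least $y$, that is, $(\theta,y)\in Q(I)$. Moreover,
$w(\theta,y)\le1$ everywhere and $w(\theta,y)\le C\delta$ for $y>2\pi$. Hence
$$
\int w(\theta,y)\,d\mu_f\le\int_0^1\Phi_f(C\delta/t)\,dt+C\delta\,\Phi_f(2\pi)
\le C\int_0^1\Phi_f(\delta/t)\,dt.
$$
Here we changed the variable in the first term, and used the equality
$\Phi_f(\delta/t)=\Phi_f(2\pi)$ for $t\le\delta/(2\pi)$ in the second. Both upper
estimates now follow from Lemma \ref{up}. The first assertion of that lemma gives
$\Phi_f\le C\Gamma_f$.

It remains to show that $\Phi_f(\delta)\le C\Omega$, where $\Omega=\Omega_f(\delta)$.
We may assume that $0<\Omega<\infty$. Let $\mathcal C\subset L^1$ be the set of
functions $g=\frac12(\|a\|^2+\|b\|^2)$, where $a$ and $b$ are as in Lemma \ref{low}.
Orthogonal sums of factorizations show that $\mathcal C$ is convex. If
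$w\in\cW_\delta$, then the weight $\frac12(w+\frac\delta{2\pi})$ lies in $\cW_\delta$
and is bounded below. An optimal factorization for it gives $g\in\mathcal C$ with
$\int gw\,dm\le2\Omega$. The set $\cW_\delta$ is convex and weak-$*$ compact in
$L^\infty$. So by the minimax theorem \cite{Fan},
$$
\inf_{g\in\mathcal C}\,\max_{w\in\cW_\delta}\int gw\,dm
=\max_{w\in\cW_\delta}\,\inf_{g\in\mathcal C}\int gw\,dm\le2\Omega.
$$
Put $\lambda=3\Omega/\delta$, and fix $g\in\mathcal C$ such that
$\int gw\,dm\le\lambda\delta$ for all $w\in\cW_\delta$. Then
$\int g\,dm\le2\pi\lambda$. The set $B=\{g>\lambda\}$ has measure less than $\delta$,
and so $\int_Bg\,dm\le\lambda\delta$.

The corresponding function $\psi$ satisfies $\|\psi\|^2=2g$. Write
$\psi=\psi_0+\psi_1$, where $\psi_1=\chi_B\psi$. Then
$\|\psi_0\|^2_{L^\infty}\le2\lambda$ and $\|\psi_1\|^2_{L^2}\le2\lambda\delta$. By
Lemma \ref{low}, for every arc $I$,
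$$
\mu_f(Q(I))\le C\lambda|I|+C\int_I\int_0^\infty\min(u,|I|)
\big(\|\nabla\psi_0\|^2+\|\nabla\psi_1\|^2\big)\,du\,d\theta.
$$
We use three standard estimates for Poisson integrals (see \cite{G}, Ch. VI, \S\,3;
the proofs are the same for functions with values in a Hilbert space):
\begin{gather*}
\iint_{Q(I)}u\|\nabla\psi_0\|^2\,du\,d\theta\le C\|\psi_0\|^2_{L^\infty}|I|,\qquad
u\|\nabla\psi_0(\theta,u)\|\le C\|\psi_0\|_{L^\infty},\\
\iint_{\T\times(0,\infty)}u\|\nabla\psi_1\|^2\,du\,d\theta\le C\|\psi_1\|^2_{L^2}.
\end{gather*}
By the first two, $\psi_0$ contributes at most $C\lambda|I|$. By the third, the
contributions of $\psi_1$ over disjoint arcs add up to at most $C\lambda\delta$. Thus
$\Phi_f(\delta)\le C\lambda\delta=3C\Omega$. \bl

\begin{cor}
\label{weak}
Let $0<p<1$. A continuous function $f$ is $\bS_p$-admissible if and only if
$\cG f\in L^{1/(1-p),\infty}$, that is,
$|\{\cG f>t\}|\le\const t^{-1/(1-p)}$ for all $t>0$.
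\end{cor}

\Pf Since $t^{-p}$ is integrable on $(0,1)$, Theorem \ref{two} shows that if one of
the functions $\Omega_f$, $\Phi_f$, $\Gamma_f$ is at most $\const\delta^p$, then so
are the other two. For $\Gamma_f$ this is the usual description of
$L^{1/(1-p),\infty}$. Now apply Corollary \ref{Sp}. \bl

More generally, an ideal $\fJ\subset\bS_1$ is said to be {\it stable under arithmetic
means at infinity} (see \cite{KW}) if for every $T\in\fJ$ the diagonal operator with
entries $r_k=\frac1k\sum_{n\ge k}s_n(T)$, $k\ge1$, belongs to $\fJ$.

\begin{thm}
\label{stab}
If $\fJ$ is stable under arithmetic means at infinity, then a continuous function $f$
is $\fJ$-admissible if and only if $\sum_n\Gamma_f(s_n(T))<\infty$ for every
$T\in\fJ$.
\end{thm}

\Pf By Theorem \ref{two}, each of the two conditions implies that
$\sum_n\Phi_f(s_n(T))<\infty$ for all $T\in\fJ$. Conversely, assume the latter. Then
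$\Phi_f$ is finite at some $\delta>0$, and covering $\T$ by short arcs we see that
$\Phi_f(2\pi)<\infty$. Let $T\in\fJ$. The function $(n,t)\mapsto s_n(T)/t$ on
$\mathbb Z_+\times(0,1)$ exceeds $r_k$ on a set of measure at most $2k$: the indices
$n<k$ contribute at most $k$, and so do the indices $n\ge k$. Hence its decreasing
rearrangement at the point $2k$ is at most $r_k$, and
$$
\sum_n\int_0^1\Phi_f\big(s_n(T)/t\big)\,dt
\le2\Phi_f(2\pi)+2\sum_{k\ge1}\Phi_f(r_k)<\infty.
$$
By Theorem \ref{two}, both $\sum_n\Omega_f(s_n(T))$ and $\sum_n\Gamma_f(s_n(T))$
converge. \bl

{\bf Remark.} Some condition on $\fJ$ is needed here. Let
$f(\theta)=\theta\log|\theta|$ near $0$, and let $f$ be smooth elsewhere. The second
difference of $x\log|x|$ with step $t$ is homogeneous of degree one in $(x,t)$. At
$x=1$ it is $O(t^2)$ as $t\to0$ and $O(\log t)$ as $t\to\infty$. Hence $\cG f$ is
bounded, and $\Phi_f(\delta)\le C\Gamma_f(\delta)\le\const\delta$. On the other hand,
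$\Omega_f(\delta)\ge\frac12\delta\log\frac1\delta$ for small $\delta$, by Lemma
\ref{el}\,(ii). So the upper estimate for $\Omega_f$ in Theorem \ref{two} is attained
up to a constant, and the conclusion of Theorem \ref{stab} is false for $\fJ=\bS_1$.

\medskip

The same lemmas make the answer to question (a) explicit for regular weights. Recall
that a nonzero weight $w$ belongs to the Muckenhoupt class $A_1$ if
$\sup_yw(\theta,y)\le\const w(\theta)$ almost everywhere.

\begin{thm}
\label{A1}
If $w\in A_1$, then $N_f(w)$ is comparable with $\int_\T w\,\cG f\,dm$, with
constants that depend only on $w$.
\end{thm}

\Pf The weight $w$ is bounded below. So if either quantity is finite, then
$\Phi_f(2\pi)<\infty$ by Theorem \ref{two}. Put
$M=\int w(\theta)\,d\mu_f(\theta,y)$. By Lemma \ref{up}, both quantities are at most
$\const M$, and $M\le C\int w\,\cG f\,dm$. If $N_f(w)<\infty$, apply Lemma \ref{low}
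to an optimal $w$-factorization:
$$
M\le C\|w\|_{L^1}\|\psi\|^2_{L^2}
+C\iint u\|\nabla\psi(\theta,u)\|^2w(\theta)\,du\,d\theta
\le\const\int_\T\|\psi\|^2w\,dm.
$$
For the double integral we have used, coordinatewise, the boundedness of the
Littlewood--Paley $g$-function on $L^2(w)$ for $w\in A_1$. (See \cite{W} for the
line. The periodic case follows by restricting $\psi$ to $n$ periods, dividing by
$n$, and letting $n\to\infty$.) The last integral equals $2N_f(w)$. \bl

\section{\bf The case of contractions}
\label{Con}

In this section $f$ belongs to the disc algebra, so that $f(T)$ is defined for every
contraction $T$.

\begin{thm}
\label{contr}
Let $T_0$ and $T_1$ be contractions such that $K\df T_1-T_0\in\bS_1$ and $K\ne0$.
There exists $\bx\in L^1(\T)$ with the following property. If $f$ is in the disc
algebra and $\sum_n\Omega_f(s_n(K))<\infty$, then
$$
\|f(T_1)-f(T_0)\|_{\bS_1}\le50\sum_n\Omega_f(s_n(K)),
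$$
$f'\bx\in L^1$, and $\trace\big(f(T_1)-f(T_0)\big)=\int_\T f'(\z)\bx(\z)\,d\z$.
\end{thm}

Unitary operators are contractions. So Theorems \ref{contr} and \ref{ideal} show that
{\it for every ideal $\fJ\subset\bS_1$, a function in the disc algebra satisfies the
trace formula for all pairs of contractions with difference in $\fJ$ if and only if
it is $\fJ$-admissible.} For $\fJ=\bS_1$ this is the theorem of \cite{MNP}.

For a contraction $T$, let $\cE_T$ be its semi-spectral measure, that is, the
compression of the spectral measure of a unitary dilation of $T$ (see \cite{SNF}).
Put $\sigma_{T,x}=(\cE_T(\cdot)x,x)$. For an analytic polynomial $q$ we have
\begin{equation}
\label{dil}
\max\big\{\|q(T)x\|^2,\ \|q(T)^*x\|^2\big\}\le\int_\T|q|^2\,d\sigma_{T,x}.
\end{equation}

\begin{lem}
\label{dens}
Let $T$ be a contraction, let $x\otimes x\le Z\le4I$, and put
$S_\lambda=e^{\ri\lambda Z}T$ for $\operatorname{Im}\lambda\ge0$. Then
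$\sigma_{S_\lambda,x}\le\frac{10}\pi m$ for $\operatorname{Im}\lambda\ge\frac12$. If
$\gamma$ is a half of the circle $|\lambda-\ri/2|=1/2$ going from $0$ to $\ri$, then
$\int_\gamma\sigma_{S_\lambda,x}\,|d\lambda|\le10\,m$.
\end{lem}

\Pf Let $S=S_\lambda$, where $\operatorname{Im}\lambda\ge\frac12$. Then
$I-SS^*\ge I-e^{-Z}\ge Z/5$. Hence $x=(I-SS^*)^{1/2}u$ with $\|u\|^2\le5$. The
Sch\"affer dilation $W$ of $S$ acts on two-sided sequences of vectors by
$$
(Wh)_0=Sh_0+(I-SS^*)^{1/2}h_{-1},\qquad(Wh)_1=(I-S^*S)^{1/2}h_0-S^*h_{-1},
$$
and $(Wh)_j=h_{j-1}$ for the other $j$. Write $u^{[j]}$ for the sequence with $u$ in
the $j$th place and zeros elsewhere. Then $x^{[0]}=Wu^{[-1]}+(S^*u)^{[1]}$. Both
summands are wandering vectors for $W$ of norm at most $\|u\|$, and the spectral
measure of a wandering vector $h$ is $\frac1{2\pi}\|h\|^2m$. Thus
$\sigma_{S,x}\le\frac4{2\pi}\|u\|^2m\le\frac{10}\pi m$.

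The Fourier coefficients of $\sigma_{S_\lambda,x}$ are entire functions of $\lambda$
or their complex conjugates. By the mean value theorem, the integral of the positive
measures $\sigma_{S_\lambda,x}$ over the whole circle equals
$\pi\sigma_{S_{\ri/2},x}\le10\,m$. \bl

{\bf Proof of Theorem \ref{contr}.} Put $Z=|K|+|K^*|$. Then $Z\le4I$ and
$s_n(Z)\le2s_{[n/2]}(K)$. Take the Schmidt expansions $Z=\sum v_n\otimes v_n$ and
$K=\sum x_n\otimes y_n$, where $\|v_n\|^2=s_n(Z)$ and
$\|x_n\|^2=\|y_n\|^2=s_n(K)$. Each of the vectors $x=v_n$, $x=y_n$ and
$x=\tilde x_n\df e^{-Z}x_n$ satisfies $x\otimes x\le Z$.

We join $T_0$ to $T_1$ by a path made of three pieces. For $j=0,1$, the contractions
$S=e^{\ri\lambda Z}T_j$, $\lambda\in\gamma$, join $T_j$ to $e^{-Z}T_j$. The
contractions $S=e^{-Z}(T_0+tK)$, $0\le t\le1$, join $e^{-Z}T_0$ to $e^{-Z}T_1$. Along
these pieces we have, respectively,
\begin{equation}
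\label{dS}
dS=\ri\sum_n(v_n\otimes v_n)S\,d\lambda\qquad\mbox{and}\qquad
dS=\sum_n\tilde x_n\otimes y_n\,dt.
\end{equation}
With the $n$th term we associate the measure
$$
\int_\gamma\sigma_{S,v_n}\,|d\lambda|,\qquad\mbox{respectively,}\qquad
\frac12\int_0^1\big(\sigma_{S,\tilde x_n}+\sigma_{S,y_n}\big)\,dt.
$$
By Lemma \ref{dens}, all these measures are at most $10\,m$. Their masses are at most
$\frac\pi2s_n(Z)$, respectively, $s_n(K)$. Enumerate the terms of all three pieces by
an index $l$, and denote the densities by $w_l$. Each $w_l/10$ lies in
$\cW_{s_n(K)}$ for a suitable $n$, and each $n$ is used at most five times. Thus for
all $\varphi\in C(\T)$,
\begin{equation}
\label{50}
\sum_lN_\varphi(w_l)\le50\sum_n\Omega_\varphi(s_n(K)).
\end{equation}

Suppose first that $f$ is a polynomial. The differential of $S\mapsto f(S)$ is
$X\mapsto\sum_ka_k(S)Xb_k(S)$ for any representation
$\dg f=\sum_ka_k(\z)b_k(\tau)$ by finitely many analytic polynomials. Integrating
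along the path, we get $f(T_1)-f(T_0)=\sum_lR_l(f)$, where $R_l(f)$ is the
contribution of the $l$th term in \eqref{dS}. The series converges absolutely in
$\bS_1$.

To estimate $R_l(f)$, we use the optimal $w_l$-factorization given by the Schmidt
expansion of \eqref{ker} (terms with $w_l=0$ vanish). The range of this finite rank
operator, and that of its transpose, consist of analytic polynomials multiplied by
$w_l^{1/2}$. So the $a_k$ and $b_k$ are analytic polynomials, and \eqref{fac} holds
identically, since it holds on a set of positive measure. By \eqref{dil},
$$
\|R_l(f)\|_{\bS_1}\le\frac12\int_\T\big(\|a\|^2+\|b\|^2\big)w_l\,dm=N_f(w_l)
$$
for the terms that come from $\gamma$. For a term that comes from the segment,
\eqref{dil} gives the bound
$\frac12\int_0^1\big(\int\|a\|^2d\sigma_{S,\tilde x_n}
+\int\|b\|^2d\sigma_{S,y_n}\big)dt\le N_f(2w_l)$. We double the weights of these
terms. They remain bounded by $20/\pi<10$ and have mass at most $2s_n(K)$, so
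\eqref{50} is still valid. Now $\|R_l(f)\|_{\bS_1}\le N_f(w_l)$ for all $l$.

The trace of $R_l(f)$ equals
$$
\pm\ri\int_\gamma\big(Sf'(S)v_n,v_n\big)\,d\lambda\qquad\mbox{or}\qquad
\int_0^1\big(f'(S)\tilde x_n,y_n\big)\,dt.
$$
Since $|(\cE_S(\Delta)x,y)|\le\frac12(\sigma_{S,x}+\sigma_{S,y})(\Delta)$, in both
cases it has the form $\int f'\bx_l\,d\z$, where $\bx_l$ does not depend on $f$ and
$|\bx_l|\le w_l$. Put $\bx=\sum_l\bx_l$. In view of \eqref{50}, the theorem is proved
for polynomials.

In the general case $N_f(1)<\infty$. The operator with kernel $\dg f_\eta$, where
$f_\eta(\z)=f(\eta\z)$, is obtained from the one with kernel $\dg f$ by conjugating
with a rotation and multiplying by $\eta$. So it depends on $\eta$ continuously in
$\bS_1$. Moreover, $\Omega_{f_\eta}=\Omega_f$. Therefore the Fej\'er means $f_j$ of
$f$ satisfy $\Omega_{f-f_j}\le2\Omega_f$ and $\Omega_{f-f_j}\le N_{f-f_j}(1)\to0$. By
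dominated convergence,
$$
\sum_n\Omega_{f-f_j}(s_n(K))\to0\qquad\mbox{as}\quad j\to\infty.
$$
Hence the operators $f_j(T_1)-f_j(T_0)$ form a Cauchy sequence in $\bS_1$. By von
Neumann's inequality, its limit is $f(T_1)-f(T_0)$. By Lemma \ref{el}\,(ii) and
\eqref{50}, $\int|f'-f_j'|\,|\bx|\,dm\to0$. It remains to pass to the limit in the
estimate and in the trace formula for $f_j$. \bl

\begin{thebibliography}{MNP}

\bibitem[A]{A} A.B. Aleksandrov, {\em Multiplicity of boundary values of inner
functions}, Izv. Akad. Nauk Armyan. SSR Ser. Mat. {\bf22} (1987), 490--503.

\bibitem[AP1]{AP1} A.B. Aleksandrov and V.V. Peller, {\em Functions of operators under
perturbations of class $\bS_p$}, J. Funct. Anal. {\bf258} (2010), 3675--3724.

\bibitem[AP2]{AP2} A.B. Aleksandrov and V.V. Peller, {\em Operator Lipschitz
functions}, Russian Math. Surveys {\bf71} (2016), 605--702.

\bibitem[AP3]{AP3} A.B. Aleksandrov and V.V. Peller, {\em Krein's trace formula for
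unitary operators and operator Lipschitz functions}, Funct. Anal. Appl. {\bf50}
(2016), 167--175; arXiv:1611.01630.

\bibitem[AP4]{AP4} A.B. Aleksandrov and V.V. Peller, {\em Functions of self-adjoint
operators under relatively bounded and relatively trace class perturbations.
Relatively operator Lipschitz functions}, arXiv:2411.01901.

\bibitem[BS1]{BS1} M.Sh. Birman and M.Z. Solomyak, {\em Remarks on the spectral shift
function}, Zap. Nauchn. Sem. LOMI {\bf27} (1972), 33--46.

\bibitem[BS2]{BS2} M.Sh. Birman and M.Z. Solomyak, {\em Double operator integrals in a
Hilbert space}, Integral Equations Operator Theory {\bf47} (2003), 131--168.

\bibitem[Cl]{Cl} D.N. Clark, {\em One dimensional perturbations of restricted shifts},
J. Analyse Math. {\bf25} (1972), 169--191.

\bibitem[CR]{CR} R.R. Coifman and R. Rochberg, {\em Representation theorems for
holomorphic and harmonic functions in $L^p$}, Ast\'erisque {\bf77} (1980), 11--66.

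\bibitem[CPR]{CPR} G. Corach, H. Porta and L. Recht, {\em An operator inequality},
Linear Algebra Appl. {\bf142} (1990), 153--158.

\bibitem[Fa]{Fan} Ky Fan, {\em Minimax theorems}, Proc. Nat. Acad. Sci. USA {\bf39}
(1953), 42--47.

\bibitem[Fr]{Fr} {\em Fractional relative perturbations and the maximal class of
functions for the Lifshits--Krein trace formula}, preprint, arXiv:2612.12183.

\bibitem[FP]{FP} R.L. Frank and A. Pushnitski, {\em Trace class conditions for
functions of Schr\"odinger operators}, Comm. Math. Phys. {\bf335} (2015), 477--496.

\bibitem[G]{G} J.B. Garnett, {\em Bounded analytic functions}, Academic Press, New
York, 1981.

\bibitem[HSZ]{HSZ} J. Huang, F. Sukochev and D. Zanin, {\em Operator
$\theta$-H\"older functions with respect to $\|\cdot\|_p$, $0<p\le\infty$},
arXiv:2110.09708.

\bibitem[HS]{HS} D. Hundertmark and B. Simon, {\em An optimal $L^p$-bound on the Krein
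spectral shift function}, J. Anal. Math. {\bf87} (2002), 199--208.

\bibitem[KW]{KW} V. Kaftal and G. Weiss, {\em Traces, ideals, and arithmetic means},
Proc. Nat. Acad. Sci. USA {\bf99} (2002), 7356--7360.

\bibitem[Kr1]{Kr1} M.G. Krein, {\em On the trace formula in perturbation theory}, Mat.
Sbornik {\bf33} (1953), 597--626.

\bibitem[Kr2]{Kr2} M.G. Krein, {\em On perturbation determinants and a trace formula
for unitary and self-adjoint operators}, Dokl. Akad. Nauk SSSR {\bf144} (1962),
268--271.

\bibitem[Li]{Li} I.M. Lifshits, {\em On a problem in perturbation theory connected
with quantum statistics}, Uspekhi Mat. Nauk {\bf7} (1952), 171--180.

\bibitem[MNP]{MNP} M.M. Malamud, H. Neidhardt and V.V. Peller, {\em Absolute
continuity of spectral shift}, J. Funct. Anal. {\bf276} (2019), 1575--1621.

\bibitem[MS]{MS} E. McDonald and F. Sukochev, {\em Lipschitz estimates in quasi-Banach
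Schatten ideals}, arXiv:2009.08069.

\bibitem[Pe1]{Pe1} V.V. Peller, {\em Hankel operators of class $\bS_p$ and their
applications}, Mat. Sbornik {\bf113} (1980), 538--581.

\bibitem[Pe2]{Pe2} V.V. Peller, {\em Hankel operators in the perturbation theory of
unitary and self-adjoint operators}, Funct. Anal. Appl. {\bf19} (1985), 111--123.

\bibitem[Pe3]{Pe3} V.V. Peller, {\em The Lifshitz--Krein trace formula and operator
Lipschitz functions}, Proc. Amer. Math. Soc. {\bf144} (2016), 5207--5215.

\bibitem[R]{R} \'E. Ricard, {\em Fractional powers on noncommutative $L_p$ for $p<1$},
Adv. Math. {\bf333} (2018), 194--211.

\bibitem[SNF]{SNF} B. Sz.-Nagy and C. Foia\c s, {\em Harmonic analysis of operators on
Hilbert space}, North-Holland, Amsterdam, 1970.

\bibitem[W]{W} M. Wilson, {\em The intrinsic square function}, Rev. Mat. Iberoam.
{\bf23} (2007), 771--791.

\end{thebibliography}

\end{document}
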